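\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem*{conjecture}{Gordon's conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{A short proof of Gordon's conjecture\\ on sums of Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a connected sum of two unstabilized Heegaard splittings is unstabilized. The two summands are first stabilized further, so that the pieces of a stabilizing pair of disks form the same chord diagram in each. The added handles are then cancelled by Gaussian elimination modulo $2$, until a stabilizing pair for one of the original summands appears.
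\end{abstract}

\noindent{\bf Keywords}: Heegaard splitting, stabilization, connected sum, chord system.

\noindent AMS Classification: 57K30

\section{Introduction}

Let $M$ be a compact connected $3$-manifold, which may have boundary and need not be orientable. A Heegaard splitting $M=\cV\cup_S\cW$ divides $M$ into two compression bodies that meet along the surface $S=\partial_+\cV=\partial_+\cW$. Two properly embedded disks $V\subset\cV$ and $W\subset\cW$ with boundaries on $S$ are \emph{dual} if these boundaries meet transversely in exactly one point. The splitting, or the surface $S$, is \emph{stabilized} if it has a pair of dual disks.

Suppose that a separating sphere $P\subset M$ meets $S$ in one circle. This circle divides $P$ into disks $D_\cV\subset\cV$ and $D_\cW\subset\cW$. Cutting along $P$ divides $\cV$ into $\cV_+,\cV_-$ and $\cW$ into $\cW_+,\cW_-$. Identify $D_\cV$ and $D_\cW$ with a single disk $D$ by a homeomorphism that fixes their common boundary, and make this identification on both sides of $P$. This has the same effect as capping each side with a ball. It gives two Heegaard splittings $M_\pm=\cV_\pm\cup_{S_\pm}\cW_\pm$, and the original splitting is their \emph{connected sum}. Note that each of $S_+$ and $S_-$ contains a copy of $D$.

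Problem 3.91 of Kirby's list \cite{Ki} records the following conjecture of C.~Gordon.

\begin{conjecture}
A connected sum of unstabilized Heegaard splittings is unstabilized.
\end{conjecture}

We prove it, together with its easy converse.

\begin{theorem}\label{main}
The surface $S$ is stabilized if and only if at least one of $S_+$ and $S_-$ is stabilized.
\end{theorem}

\noindent{\bf Comments on Theorem \ref{main}.}

(1) The theorem is due to Qiu \cite{Q} and, independently for closed orientable manifolds, to Bachman \cite{B}. Bachman's proof analyzes sequences of generalized Heegaard splittings; Johnson \cite{J} has recast it in terms of axiomatic thin position. Qiu's proof is combinatorial. Its simplification by Qiu and Scharlemann \cite{QS} is the simplest earlier proof that we know, and the closest to ours.

(2) Our overall plan comes from \cite{Q} and \cite{QS}. One cuts a dual pair along $P$ into two ordered trees of disks, and removes the pieces by band sums while keeping the intersection patterns in $S_+$ and $S_-$ in agreement. Our elimination rule is the rule of \cite[Propositions 2 and 5]{Q}, written as a matrix operation. The main difficulty in those papers is that a piece may run through $D$ many times, so that the bands overlap the region where the intersections are recorded. This is handled by surfaces generated by abstract trees in \cite{Q}. In \cite{QS} it is handled by overpass arcs, which must keep four properties through the induction, and by two different intersection pairings.

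(3) The overpasses of \cite{QS} are built on an abstract surface. The new step here is to build overpasses inside $M_\pm$, all at the start, as actual stabilizations of $S_\pm$. After that every piece runs through $D$ at most once, and the inductive step is an ordinary destabilization. To remember the original surface we only need a triangular family of dual disks. Such families are Waldhausen's good systems, and Lemma \ref{exchange} is a form of \cite[2.2]{W}. Waldhausen also cut disks apart by stabilizing along arcs in them \cite[2.5]{W}. See \cite[Section 4]{S} for an exposition of both ideas.

(4) We use no result of the papers above, and no property of compression bodies. The only tools are innermost disks, band sums, and the fact that two properly embedded disks in a $3$-ball with the same boundary are isotopic rel boundary.

\medskip
Section 2 reduces Theorem \ref{main} to two propositions and proves the first. Section 3 contains three elementary lemmas, from which the second proposition is deduced in Section 4.

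\section{The outline of the proof}

\subsection{Chord systems}

We work in the PL category, and all intersections are transverse. A \emph{splitting surface} is a closed surface $\Sigma$ in the interior of a $3$-manifold that divides it into two submanifolds, the \emph{sides} of $\Sigma$, with intersection $\Sigma$. Where no confusion is possible we again call the sides $\cV$ and $\cW$. A \emph{disk in} a side is always properly embedded, with boundary on $\Sigma$. Disks in opposite sides are \emph{dual} if they meet in exactly one point.

If $Z$ is a set of pairwise disjoint disks, each in one of the two sides, then $\Sigma/Z$ denotes the result of compressing $\Sigma$ along all of them. This is again a splitting surface, and a disk that misses $Z$ is a disk in the corresponding side of $\Sigma/Z$. We write $\simeq$ for ambient isotopy.

\begin{definition}\label{system}
Let $F$ be a Heegaard surface. A \emph{chord system for $F$} consists of a splitting surface $\Sigma$ in the same manifold, two finite totally ordered sets $I$ and $J$ in which some elements are \emph{marked}, and
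\begin{itemize}
\item pairwise disjoint disks $A_k$ ($k\in I$) and $B_l^*$ ($l\in J$ marked) in the side $\cV$,
\item pairwise disjoint disks $B_l$ ($l\in J$) and $A_k^*$ ($k\in I$ marked) in the side $\cW$,
\end{itemize}
subject to the following conditions.
\begin{itemize}
\item[(C1)] $A_k^*$ is dual to $A_k$ and misses $A_r$ for $r<k$. Likewise $B_l^*$ is dual to $B_l$ and misses $B_r$ for $r<l$. Every $A_k^*$ misses every $B_l^*$.
\item[(C2)] Compressing $\Sigma$ along all the starred disks gives a surface isotopic to $F$.
\item[(C3)] There is a union $\Delta\subset\Sigma$ of finitely many disjoint disks such that each of the curves $\partial A_k$ and $\partial B_l$ meets $\Delta$ in a single properly embedded arc, its \emph{chord}, and $A_k\cap B_l\subset\Int\Delta$ for all $k$ and $l$.
\end{itemize}
The \emph{matrix} of the system has rows $I$, columns $J$, and entries $a_{kl}=|A_k\cap B_l| \bmod 2$.
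\end{definition}

Thus each marked index stands for one auxiliary handle of $\Sigma$. No condition is placed on how the starred disks meet $\Delta$. The definition is symmetric under the exchange of $(\cV,A,I)$ with $(\cW,B,J)$.

\begin{definition}
Consider chord systems for $S_+$ and $S_-$, with index sets $I_\pm,J_\pm$ and matrices $a^\pm$. They are \emph{matched} if
\begin{itemize}
\item[(1)] $I_+$ and $J_+$ are obtained from $I_-$ and $J_-$ by adding to each an unmarked largest element $\infty$;
\item[(2)] each element of $I_-$ or $J_-$ is marked in exactly one of the two systems;
\item[(3)] $a^+=\begin{pmatrix}a^-&0\\0&1\end{pmatrix}$.
\end{itemize}
\end{definition}

\subsection{The reduction of Theorem \ref{main} to two propositions}

The first proposition starts the induction.

\begin{proposition}\label{start}
If $S$ is stabilized then, possibly after exchanging the signs $+$ and $-$, there are matched chord systems for $S_+$ and $S_-$.
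\end{proposition}

The second is the inductive step. It concerns one surface only.

\begin{proposition}\label{step}
Suppose that $F$ has a chord system with $I\neq\emptyset$, and let $i=\min I$.
\begin{itemize}
\item[\rm(1)] If row $i$ of the matrix is zero, then $F$ has a chord system with index sets $I-\{i\}$ and $J$, with the same marks and entries as before.
\end{itemize}
If row $i$ is not zero, let $j\in J$ be least such that $a_{ij}=1$.
\begin{itemize}
\item[\rm(2)] If neither $i$ nor $j$ is marked, then $F$ is stabilized.
\item[\rm(3)] If exactly one of $i$ and $j$ is marked, then $F$ has a chord system with index sets $I-\{i\}$ and $J-\{j\}$, with the same marks as before, and with entries $a_{kl}+a_{kj}a_{il}$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Propositions \ref{start} and \ref{step}]
A dual pair for $S_+$ or $S_-$ can be moved off $D$ by an isotopy preserving that surface. It is then a dual pair for $S$.

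Conversely, suppose that $S$ is stabilized. By Proposition \ref{start} there are matched systems; choose them with $|I_-|$ as small as possible. If $I_-=\emptyset$, then Proposition \ref{step}(2) applies to $S_+$ with $i=j=\infty$, and we are done.

Otherwise let $i=\min I_-=\min I_+$. Row $i$ is the same in both matrices, apart from the zero in column $\infty$. It is not a zero row, since Proposition \ref{step}(1) would then give smaller matched systems. So both systems select the same $j\in J_-$.

Suppose that exactly one of $i,j$ is marked in one system. Then the same is true in the other, and Proposition \ref{step}(3) applies to both. The row and column $\infty$ do not change, because $a^+_{\infty j}=a^+_{i\infty}=0$. So the new systems are matched, contrary to minimality. Hence $i$ and $j$ are both marked in one system and both unmarked in the other. By Proposition \ref{step}(2), the surface of the latter system is stabilized.
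\end{proof}

\subsection{The proof of Proposition \ref{start}}

Let $V\subset\cV$ and $W\subset\cW$ be dual disks for $S$, meeting at $x$. We may assume that they are transverse to $P$ and that $x\notin P$, and we choose the signs so that $x\in S_+$. Surgery along innermost disks of $D_\cV$ and $D_\cW$ removes all circles from $V\cap D_\cV$ and $W\cap D_\cW$, without changing $\partial V$ or $\partial W$.

The arcs of $V\cap D_\cV$ cut $V$ into disks, which we call \emph{pieces}. Let $V_\infty$ be the piece containing $x$. Every other piece is separated from $x$ by exactly one of the arcs in its boundary, and the piece across that arc is its \emph{parent}. A piece and its parent lie on opposite sides of $P$. Label the other pieces $V_1,\dots,V_m$ so that each has a smaller label than its parent, and let $v_k$ be the arc between $V_k$ and its parent. Define $W_1,\dots,W_n,W_\infty$ and $w_1,\dots,w_n$ in the same way. We regard the $v_k$ and $w_l$ as arcs in $D$, in general position. Put $I_-=\{1,\dots,m\}$ and $J_-=\{1,\dots,n\}$, and add $\infty$ to each to get $I_+$ and $J_+$.

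Fix a sign $\epsilon$. The pieces on side $\epsilon$ of $P$ are disks in $\cV_\epsilon$ and $\cW_\epsilon$. Their boundaries meet $D\subset S_\epsilon$ in the arcs $v_k$ and $w_l$. Outside $D$, a piece of $V$ can meet a piece of $W$ only at $x$. Each $v_k$ lies in exactly one piece on this side, which is either $V_k$ or its parent. In the second case we mark $k$. We mark elements of $J_-$ by the same rule. Every finite index is thus marked for exactly one value of $\epsilon$.

For each marked $k$, take a properly embedded arc in the parent of $V_k$ that runs close and parallel to $v_k$ and ends just outside $D$. Remove a thin tube about this arc from $\cV_\epsilon$ and add it to $\cW_\epsilon$. Let $A_k^*$ be a meridian disk of the tube. The tube cuts off from the parent a narrow disk containing $v_k$; call this disk $A_k$. For each unmarked $k\in I_\epsilon$, let $A_k$ be what remains of $V_k$ when all these tubes and narrow disks have been removed. Do the same with the pieces of $W$, drilling tubes out of $\cW_\epsilon$, to obtain disks $B_l$ and $B_l^*$. The tubes are pairwise disjoint and miss $D$ and $x$, and each meets only the piece from which it was drilled. Let $\Sigma$ be the resulting surface.

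The disk $A_k^*$ meets $A_k$ once. It also meets the remainder of the parent of $V_k$, which has a larger label, and it meets no other disk. The same holds for $B_l^*$. This gives (C1). Compressing the starred disks undoes the tubes, which gives (C2).

For finite $k$ and $l$ we now have $\partial A_k\cap D=v_k$ and $\partial B_l\cap D=w_l$. When $\epsilon=+$ there are also the disks $A_\infty$ and $B_\infty$, which miss $D$ and meet at $x$. So (C3) holds, where $\Delta=D$ if $\epsilon=-$, and $\Delta$ is the union of $D$ and a small disk about $x$ if $\epsilon=+$. For both signs $a_{kl}=|v_k\cap w_l|\bmod 2$ when $k$ and $l$ are finite, and the only other nonzero entry is $a^+_{\infty\infty}$. Hence the two systems are matched. \qed

\section{Some properties of chord systems}

\subsection{Removing bigons}

\begin{lemma}\label{bigon}
In any chord system the unstarred disks can be isotoped, preserving {\rm(C1)--(C3)} and the matrix, so that $|A_k\cap B_l|\le1$ for all $k$ and $l$.
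\end{lemma}

\begin{proof}
Two chords that meet more than once form a bigon in $\Int\Delta$, because they lie in a disk. Among all bigons in $\Int\Delta$ formed by boundary curves of the system, starred or not, choose one that is minimal under inclusion. No curve of the system lies inside it: the unstarred curves leave $\Delta$, and the starred curves are nonseparating since they have duals. No arc of such a curve crosses it either. Indeed, disks in the same side are disjoint, so the arc would have both ends on one edge and would cut off a smaller bigon.

Starred disks are pairwise disjoint, so one edge of the bigon belongs to an unstarred disk. Push this disk across the bigon, moving its boundary only within $\Int\Delta$. One intersection number drops by $2$ and all the others are unchanged. In particular the numbers $0$ and $1$ prescribed in (C1) are unchanged. Conditions (C2) and (C3) clearly persist. Repeat until no bigon is left.
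\end{proof}

\subsection{Exchanging dual disks}

For disks as in Definition \ref{system}, put
\[
X=\{A_k: k\text{ marked}\}\cup\{\text{all }B_l^*\},\qquad
Y=\{B_l: l\text{ marked}\}\cup\{\text{all }A_k^*\}.
\]
These are sets of disks in $\cV$ and in $\cW$ respectively. For an initial segment $L$ of $J$, put
\[
Z(L)=\{\text{all }A_k^*\}\cup\{B_l: l\in L\text{ marked}\}\cup\{B_l^*: l\in J-L\text{ marked}\}.
\]

\begin{lemma}\label{exchange}
Assume {\rm(C1)}. Then the disks of $Z(L)$ are pairwise disjoint, and the isotopy class of $\Sigma/Z(L)$ does not depend on $L$. Moreover, {\rm(C2)} is equivalent to $\Sigma/X\simeq F$, and also to $\Sigma/Y\simeq F$.
\end{lemma}

\begin{proof}
First let $A$ and $B$ be dual disks for any splitting surface. A regular neighborhood of $A\cup B$ is a ball that meets the surface in a once-punctured torus. Compressing along either disk turns this punctured torus into a properly embedded disk in the ball, with the same boundary. So the two compressions give isotopic surfaces.

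The disks of $Z(L)$ are disjoint by (C1). Enlarge $L$ by the next element $l$ of $J$. If $l$ is unmarked, $Z(L)$ does not change. If $l$ is marked, then $B_l^*$ is replaced by $B_l$. Both of these disks miss the other members of $Z(L)$, so they are dual for the surface obtained by compressing those other members. By the first paragraph, the isotopy class of $\Sigma/Z(L)$ does not change.

Finally, $Z(\emptyset)$ is the set of starred disks and $Z(J)=Y$. The statement for $X$ follows by symmetry.
\end{proof}

\subsection{Cancelling a dual pair}

\begin{lemma}\label{cancel}
Suppose that the disks $A_i$ and $B_j$ of a chord system are dual. Then each disk $E\ne B_j$ of the system in $\cW$ can be replaced by a disk $E'$ in $\cW$ so that the following hold.
\begin{itemize}
\item[\rm(1)] The disks $E'$ are pairwise disjoint and miss $A_i$. If $E$ misses $A_i$, then $E'=E$.
\item[\rm(2)] For every disk $C\neq A_i$ of the system in $\cV$,
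\[
|C\cap E'|=|C\cap E|+|C\cap B_j|\,|A_i\cap E|.
\]
\item[\rm(3)] The disks $A_k$ $(k\ne i)$ and $B_l'$ $(l\neq j)$ satisfy {\rm(C3)} on the surface $\Sigma/A_i$.
\end{itemize}
The same is true with the roles of the two sides exchanged.
\end{lemma}

\begin{proof}
Let $v\subset\partial A_i$ and $w\subset\partial B_j$ be the chords, and let $p$ be their crossing point. Choose an arc $\lambda$ with $v\subset\lambda\subset\partial A_i$ whose interior contains all the points where disks of the system in $\cW$ meet $A_i$.

We remove these points, other than $p$, one at a time, working outward from $p$ along $\lambda$. If the next point $q$ lies on $E$, band $E$ to a parallel copy of $B_j$ along the subarc of $\lambda$ that leads from $q$ to $p$. In $\partial E$, this replaces a short arc through $q$ by a \emph{detour}. The detour runs beside $\lambda$ toward $p$, travels once around beside $\partial B_j$, and returns on the other side of $\lambda$. It does not cross $\partial A_i$. Each band is taken thinner than the earlier ones, and each copy of $B_j$ closer to $B_j$, so the disks remain embedded and disjoint. This proves (1). Since $C$ misses $A_i$, each detour meets $C$ once for every point of $C\cap B_j$. This proves (2).

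Let $N\subset\Sigma$ be a thin band attached to $\Delta$, with core $\partial B_j-\Int\Delta$. By (C3) we may take $N$ to miss all the curves $\partial A_k$, and all the original curves $\partial B_l$ with $l\ne j$. The disk $B_l$ meets $A_i$ only in $v$. So, with the detours taken close enough to $\lambda\cup\partial B_j$, those of $\partial B_l$ lie in the interior of $\Delta\cup N$.

Compressing $A_i$ cuts $\Delta\cup N$ along $v$; call the result $\Delta'\subset\Sigma/A_i$. The arc $v$ divides one disk of $\Delta$ into two halves. Each half contains one end of $w$, since $w$ crosses $v$ once. Hence $N$ joins the two halves into a single disk, and $\Delta'$ is again a union of disjoint disks. For $k\ne i$, the curve $\partial A_k$ meets $\Delta'$ in its old chord. For $l\neq j$, the curve $\partial B_l'$ meets $\Delta'$ in its old chord with the detours inserted, which is again a single arc. Every point of $A_k\cap B_l'$ is an old intersection point or lies on a detour, so it lies in $\Int\Delta'$. This proves (3).
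\end{proof}

\section{The proof of Proposition \ref{step}}

By Lemma \ref{bigon} we may assume that $A_k$ and $B_l$ are disjoint when $a_{kl}=0$ and dual when $a_{kl}=1$. Condition (C1) and the choice of $i$ and $j$ then give:
\begin{itemize}
\item[(a)] $A_i$ misses $A_k^*$ for every marked $k\ne i$.
\end{itemize}
When row $i$ is not zero, they also give:
\begin{itemize}
\item[(b)] $A_i$ is dual to $B_j$ and misses $B_l$ for every $l<j$;
\item[(c)] $B_j$ misses $B_r^*$ for every marked $r>j$.
\end{itemize}

\medskip\noindent{\bf Proof of (1).}
If $i$ is unmarked, simply forget $A_i$. If $i$ is marked, then by (a) the disk $A_i$ misses every other disk of the system except $A_i^*$. Pass to $\Sigma/A_i$, forget $A_i$ and $A_i^*$, and cut $\Delta$ along the chord of $A_i$. Conditions (C1) and (C3) persist. The set $X$ has become $X-\{A_i\}$, and compressing $\Sigma/A_i$ along it gives $\Sigma/X\simeq F$. So (C2) holds by Lemma \ref{exchange}.

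\medskip\noindent{\bf Proof of (2).}
Let $L=\{l\in J: l<j\}$. Since $i$ and $j$ are unmarked, (a) and (b) show that $A_i$ misses all the disks of $Z(L)$, and (c) shows that $B_j$ does too. Hence $A_i$ and $B_j$ are dual disks for $\Sigma/Z(L)$. By Lemma \ref{exchange} this surface is isotopic to $F$. So $F$ is stabilized.

\medskip\noindent{\bf Proof of (3).}
In each case we cancel $A_i$ against $B_j$, compressing the one whose index is marked. Lemma \ref{cancel} gives (C3) and the required matrix entries, so only (C1) and (C2) need checking.

\medskip\noindent\emph{Case 1. $i$ is marked and $j$ is not.}

Apply Lemma \ref{cancel}, pass to $\Sigma/A_i$, and forget $A_i$, $B_j$ and $A_i^*$. The remaining disks in $\cV$ are unchanged. By (a) and (b), the only remaining disks in $\cW$ that can change are the $B_l$ with $l>j$. Condition (C1) involves such a disk only through its intersection with $B_r^*$ for $r\ge l$. By (c) this $B_r^*$ misses $B_j$, so the intersection number is unchanged by Lemma \ref{cancel}(2). Thus (C1) holds.

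The set $X$ has become $X-\{A_i\}$, and compressing $\Sigma/A_i$ along it gives $\Sigma/X\simeq F$. So (C2) holds by Lemma \ref{exchange}.

\medskip\noindent\emph{Case 2. $j$ is marked and $i$ is not.}

Apply Lemma \ref{cancel} with the sides exchanged, pass to $\Sigma/B_j$, and forget $A_i$, $B_j$ and $B_j^*$. The remaining disks $C$ in $\cW$ are unchanged, and each remaining disk $E$ in $\cV$ is replaced by a disk $E'$ with
\[
|C\cap E'|=|C\cap E|+|C\cap A_i|\,|B_j\cap E|.
\]
The last term vanishes for every pair that occurs in (C1). If $C=A_k^*$, it vanishes by (a). Otherwise $C=B_l$ and $E=B_r^*$, where $l\le r$ and $r\neq j$. Then it vanishes by (b) if $r<j$, and by (c) if $r>j$. Thus (C1) holds.

The set $Y$ has become $Y-\{B_j\}$, and compressing $\Sigma/B_j$ along it gives $\Sigma/Y\simeq F$. So (C2) holds by Lemma \ref{exchange}.

\medskip
This proves Proposition \ref{step}, and with it Theorem \ref{main}. \qed

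\end{document}
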